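\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathcal L}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\SVir}{\mathrm{SVir}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\hf}{\tfrac12}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\par\nobreak\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf HARISH-CHANDRA MODULES OVER THE HIGHER RANK}
\centerline{\bf SUPER-VIRASORO ALGEBRAS AND THEIR CHARACTERS}
\bigskip

{\small
\noindent{\bf Abstract.} It is shown that every Harish-Chandra module over a higher rank super-Virasoro algebra, simple or not, splits up to trivial modules into a uniformly bounded module and modules supported in half-spaces. All weight multiplicities of all simple Harish-Chandra modules are then determined. Outside the intermediate series their generating function is an infinite product, multiplied by a false theta function for an explicit sequence of exceptional parameters. The index group may be any subgroup of $\C$ of rank at least two.

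\noindent{\bf Keywords:} higher rank super-Virasoro algebra, generalized highest weight module, character formula, Fock module, spectral flow.\par}

\sect{\S1. Introduction}

Replacing the index group $\Z$ of the Virasoro and super-Virasoro algebras by a larger subgroup of $\C$ gives the higher rank and generalized algebras of [1,2,3]. For the group $\Z$, the simple Harish-Chandra modules were classified in [4,5]. For the higher rank super-Virasoro algebras, Su [6] proved that the uniformly bounded simple modules belong to the intermediate series, and that all other simple Harish-Chandra modules are generalized highest weight modules. In [7] he showed that the latter are finitely-dense: over a rank two Virasoro subalgebra they contain a quotient of a module induced from the intermediate series. For the Virasoro algebras with the same index groups, Billig and Zhao [8] bounded the weight multiplicities of the simple quotients of such induced modules, and the classification was completed in [9,10]. These results do not give the weight multiplicities, and they do not say how simple modules of different kinds can be glued together. In this paper we settle both questions for the super-Virasoro algebras, with no finite generation assumption on the index group.

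Let $M$ be a subgroup of $\C$ of rank at least $2$, possibly infinite, and let $2s\in M$. The Lie superalgebra $\g=\SVir[M,s]$ has even part $\Vir[M]$ with basis $\{L_\mu,c\mid\mu\in M\}$ and odd part with basis $\{G_\eta\mid\eta\in s+M\}$. The element $c$ is central, and
\[
\begin{gathered}
{}[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}-\delta_{\mu+\nu,0}\tfrac1{12}(\mu^3-\mu)c,\qquad
[L_\mu,G_\eta]=(\eta-\tfrac\mu2)G_{\mu+\eta},\\
[G_\eta,G_\lambda]=2L_{\eta+\lambda}+\delta_{\eta+\lambda,0}\tfrac13(\eta^2-\tfrac14)c.
\end{gathered}\tag{1.1}
\]
A {\it Harish-Chandra module} is a module $V=V^{(0)}\oplus V^{(1)}$ on which $L_0$ and $c$ are diagonalizable and whose $L_0$-eigenspaces $V_\lambda$ are finite dimensional. It is {\it trivial} if $\g V=0$. It is a direct sum of submodules of the form
\[
V(a)=\bigoplus_{\mu\in M}V^{(0)}_{a+\mu}\oplus\bigoplus_{\eta\in s+M}V^{(1)}_{a+\eta},\qquad a\in\C .
\]
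Let $\Phi$ be the set of surjective homomorphisms $\ph:M\to\Z$. We extend $\ph$ to $M+\Z s$ by $\ph(\gamma)=\hf\ph(2\gamma)$.

\st{Theorem 1.1.} {\it Let $V=V(a)$ be any Harish-Chandra $\g$-module. There are submodules $V^\ph$, $\ph\in\Phi\cup\{0\}$, with the following properties.

{\rm(i)} $V^0$ is uniformly bounded.

{\rm(ii)} For $\ph\in\Phi$, the function $\gamma\mapsto\dim V^\ph_{a+\gamma}$ is bounded on each fibre of $\ph$ and vanishes when $\ph(\gamma)$ is large.

{\rm(iii)} $V_\lambda=\bigoplus_\ph V^\ph_\lambda$ for every $\lambda\ne0$.

\noindent Hence the kernel and cokernel of $\bigoplus_\ph V^\ph\to V$ are trivial modules. If $V$ has no nonzero trivial submodule or quotient, then $V=\bigoplus_\ph V^\ph$.}
\medskip

This extends to higher rank a theorem of Martin and Piard [11] on the Virasoro algebra. The trivial modules cannot be avoided (Remark 4.4).

To describe the simple modules, fix $\ph\in\Phi$. Put $M_0=M\cap\ker\ph$, and define
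\[
\e\in\{0,\hf\}\ \text{ by }\ \ph(s)\in\e+\Z,\qquad \rho=\rho_\e=\tfrac14+\tfrac\e2 .
\]
Let $\g^\ph$ be spanned by $c$ and the $L_\mu,G_\eta$ with $\ph(\mu)=\ph(\eta)=0$. It is a super-Virasoro algebra with index group $M_0$ if $\e=0$, and it is $\Vir[M_0]$ if $\e=\hf$. Let $x$ be an even and $\theta$ an odd variable, and write $\p=\p/\p x$. The {\it tensor module} $T(a,b)$ over $\g^\ph$ has basis $e^{(a+\mu)x}$, $\theta e^{(a+\eta)x}$, with $\mu,\eta$ as in the definition of $\g^\ph$, and action
\[
L_\mu=e^{\mu x}\bigl(\p+\mu(b+\hf\theta\p_\theta)\bigr),\qquad
G_\eta=e^{\eta x}(\p_\theta+\theta\p+2b\eta\theta),\qquad c=0.\tag{1.2}
\]
Suppose $b\ne2\rho$. Then $T(a,b)$ is simple unless $b=0$ and $a\in M_0$. In that case its only nonzero proper submodule is $\C1$ (see [3]). Let $T'(a,b)$ be its simple quotient. Let the $L_\mu,G_\eta$ of positive $\ph$-degree act on $T'(a,b)$ by zero and induce to $\g$. The unique simple quotient of the induced module is denoted by $V(\ph,a,b)$.

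\st{Theorem 1.2.} {\it A simple Harish-Chandra $\g$-module which is not of the intermediate series is isomorphic, up to change of parity, to $V(\ph,a,b)$ for a unique $\ph\in\Phi$, a unique $a\in\C/M_0$ and a unique $b\in\C\setminus\{2\rho\}$.}
\medskip

This list is the expected analogue of [9,10], and it follows quickly from Theorem 1.1 and [3,6]. Our main result is the character of every module on it. Put
\[
P_\e(q)=\prod_{n\ge1}\frac{(1+q^{n-\e})^2}{(1-q^n)^3},\qquad
D_0=\{1,5,7,11,\dots\},\qquad D_{1/2}=\{2,4,8,10,\dots\}.
\]
Thus $D_0$ and $D_{1/2}$ consist of the odd and the even positive integers prime to $3$.

\st{Theorem 1.3.} {\it Let $V=V(\ph,a,b)$ with $b\ne2\rho$, and put $t=4(b-\rho)$. Define $\chi(q)=\sum_n\chi_nq^n$ by
\[
\chi(q)=\begin{cases}
P_\e(q)&\text{if }t\notin\pm D_\e,\\[4pt]
\displaystyle P_\e(q)\sum_{j\ge0}(-1)^jq^{(t_j^2-t_0^2)/24}&\text{if }t\in\pm D_\e,
\end{cases}\tag{1.3}
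\]
where $|t|=t_0<t_1<\cdots$ are the elements of $D_\e$ from $|t|$ onwards. Then
\[
\dim V^{(0)}_{a+\mu}=\chi_{-\ph(\mu)},\qquad \dim V^{(1)}_{a+\eta}=\chi_{-\ph(\eta)}\qquad(\mu\in M,\ \eta\in s+M),
\]
with the single exception that $V^{(0)}_0=0$ when $b=0$ and $a\in M_0$. If $t\notin\pm D_\e$, then $V$ is the Fock module $F_\e(b-\rho)[a]$ constructed in \S3.}
\medskip

In particular every $V(\ph,a,b)$ is a Harish-Chandra module. For example, when $\e=0$ the generic series is $1+5q+18q^2+55q^3+\cdots$, whereas $b=0$ gives
\[
P_0(q)(1-q+q^2-q^5+q^7-\cdots)=1+4q+14q^2+42q^3+\cdots .
\]

The closest earlier work on characters known to us is that of Billig and Futorny [12] on the Lie algebra of all vector fields on a torus. They use free fields, and they prove simplicity outside the chiral de Rham complex of [13]. We follow them and [14] in exploiting an affine subalgebra. Our free field formulas extend the level zero Wakimoto realization of affine $\mathfrak{osp}(1|2)$ [15,16], and our differential modules are a variant of the conformal modules of Cheng and Kac [17]. Spectral flow is also a standard tool; see [18] for $\mathfrak{osp}(1|2)$. The step which appears to be new is to alternate spectral flow with the exchange of polynomials and delta functions. This gives a recursion for all composition multiplicities of the Fock modules, and the recursion can be solved exactly.

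Throughout, multiplicities of simple subquotients in a module with finite dimensional weight spaces are defined by local composition series. The character of a module is then the sum of the characters of its simple subquotients, counted with multiplicity.

\sect{\S2. Harish-Chandra modules}

In this section we prove Theorems 1.1 and 1.2. We need two known results.

\smallskip
(A) ([4,11]; see also [10, Theorems 2.3, 2.4].) Consider a Harish-Chandra $\Vir[\Z\mu]$-module with weights in a coset $\lambda+\Z\mu$ not containing $0$. It is the direct sum of three submodules: one of {\it type} $+$, whose weights $\lambda+k\mu$ have $k$ bounded above; one of type $-$, with $k$ bounded below; and one of type $0$, which is uniformly bounded. The simple modules of these types are respectively highest weight, lowest weight and tensor modules. No nonzero module has two types, so the decomposition is unique and is inherited by submodules.

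\smallskip
(B) ([10, \S2 and Theorem 3.8], using [8,9].) Let $S$ be a nontrivial simple Harish-Chandra $\Vir[M]$-module. Then $cS=0$, and there are $\ph\in\Phi\cup\{0\}$ and $a'\in\C$ such that the nonzero weights of $S$ are exactly the nonzero numbers $a'+\mu$ with $\mu\in M$, $\ph(\mu)\le0$. The multiplicities are bounded on each fibre of $\ph$. We say that $S$ {\it belongs to} $\ph$.

\smallskip
Let $V=V(a)$ be a Harish-Chandra $\g$-module. By (B) we have $cV=0$, so we omit $c$ from now on. Fix $0\ne\mu\in M$. Applying (A) to the cosets of $\Z\mu$, we get
\[
V_\lambda=V_{\lambda,+}\oplus V_{\lambda,0}\oplus V_{\lambda,-}\qquad(\lambda\notin\Z\mu).\tag{2.1}
\]
The letter $X$ will stand for $L$ or $G$.

\st{Lemma 2.1.} {\it If $\lambda,\lambda+\nu\notin\Z\mu$, then $X_\nu V_{\lambda,i}\subset V_{\lambda+\nu,i}$ for $i=+,0,-$.}

\st{Proof.} Rescale so that $\mu=1$. The span $W$ of the $w_\alpha=X_\alpha$, $\alpha\in\nu+\Z$, is a $\Vir[\Z]$-module with $L_kw_\alpha=(\alpha+k\beta)w_{\alpha+k}$. Here $\beta=-1$ or $-\hf$, so $W$ is simple.

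Let $A$ be the type $i$ summand on $\lambda+\Z$. Let $B$ be the graded dual of the type $j$ summand on $\lambda+\nu+\Z$, where $j\ne i$. It suffices to show that every invariant linear form on $W\otimes A\otimes B$ is zero. Neither $A$ nor $B$ has the weight $0$. After interchanging them and applying the automorphism $L_k\mapsto-L_{-k}$ if necessary, we may assume that $A$ has type $+$ and $B$ has type $+$ or $0$.

If $B$ has type $+$, the form gives a homomorphism from $W$ to the graded dual of $A\otimes B$. The weights of this dual are bounded below and those of the simple module $W$ are not. So the form is zero.

If $B$ has type $0$, it has finite length, and we may assume that it is simple. It then has a basis with $L_kv_\gamma=(\gamma+k\beta')v_{\gamma+k}$. A nonzero form gives a nonzero homomorphism $A\to(W\otimes B)^*$. Take a vector $\psi\neq0$ of highest weight $h$ in its image; note that $h\ne0$. Put $\psi_\alpha=\psi(w_\alpha\otimes v_{-h-\alpha})$ and $\beta''=1-\beta'$. The equations $L_k\psi=0$ read
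\[
(\alpha+k\beta)\psi_{\alpha+k}=(\alpha+h+k\beta'')\psi_\alpha\qquad(k>0).
\]
Since $B$ has no zero weight, $\alpha+h\ne0$. Starting from one nonzero $\psi_\alpha$ and taking $k$ large, we see that $\psi_\alpha\ne0$ for all large $\alpha$ in $\nu+\Z$. For these $\alpha$, the two expressions for $\psi_{\alpha+2}/\psi_\alpha$ give
\[
\frac{\alpha+h+2\beta''}{\alpha+2\beta}=\frac{(\alpha+h+\beta'')(\alpha+1+h+\beta'')}{(\alpha+\beta)(\alpha+1+\beta)} .
\]
The coefficients of $\alpha^{-1}$ at infinity give $h+2(\beta''-\beta)=2(h+\beta''-\beta)$. Thus $h=0$, a contradiction.\qed

The $X_\nu$ with $\nu\notin\Z\mu$ generate $\g$. Consequently,
\[
\text{a weight $\g$-module whose weights lie in $\Z\mu$ is trivial.}\tag{2.2}
\]

\st{Lemma 2.2.} {\it There are $\g$-submodules $V^i(\mu)$, $i=+,0,-$, with $V^i(\mu)_\lambda=V_{\lambda,i}$ for $\lambda\notin\Z\mu$. For every submodule $N\subset V$ and every $\lambda\ne0$ we have $N_\lambda=\bigoplus_i(N\cap V^i(\mu))_\lambda$.}

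\st{Proof.} Fix $i$. Let $R'=\bigoplus_{\lambda\notin\Z\mu}V_{\lambda,i}$ and $R=R'+\g R'$. By Lemma 2.1, $R$ and $R'$ agree at all weights outside $\Z\mu$. To see that $R$ is a submodule, consider a vector $Yv$ with weight in $\Z\mu$, where $v\in R'_\lambda$ and $Y$ is a basis element of $\g$.

Call $\nu$ {\it good} if $\nu,\lambda+\nu\notin\Z\mu$. For good $\nu$, the vector $X_\nu Yv=\pm YX_\nu v+[X_\nu,Y]v$ lies in $R$ and has weight outside $\Z\mu$, so it lies in $R'$. For arbitrary $\nu$, choose $\gamma\in M\setminus\Q\mu$. For large $k$ both $k\gamma$ and $\nu-k\gamma$ are good, and $[L_{k\gamma},X_{\nu-k\gamma}]$ is a nonzero multiple of $X_\nu$. Hence $X_\nu Yv\in\g R'\subset R$. We put $V^i(\mu)=R$.

By (A), the kernel and cokernel of $\bigoplus_i(N\cap V^i(\mu))\to N$ have weights in $\Z\mu$. The last assertion follows from (2.2).\qed

\noindent{\bf Proof of Theorem 1.1.} Apply Lemma 2.2 with $N=V^j(\mu')$. It shows that for $\lambda\ne0$ the projections $V_\lambda\to V^i(\mu)_\lambda$ commute with each other as $i$ and $\mu$ vary. Since $V_\lambda$ is finite dimensional,
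\[
V_\lambda=\bigoplus_\iota V^\iota_\lambda,\qquad V^\iota=\bigcap_{\mu\ne0}V^{\iota(\mu)}(\mu),
\]
where $\iota$ runs over the maps $M\setminus\{0\}\to\{+,0,-\}$.

Let $S$ be a nontrivial simple $\Vir[M]$-subquotient of $V^\iota$, belonging to $\ph$. For each $\mu\neq0$, $S$ has a weight outside $\Z\mu$. By (B), the part of $S$ on the corresponding coset of $\Z\mu$ has type $\operatorname{sign}\ph(\mu)$. Thus $\iota=\operatorname{sign}\circ\,\ph$, and this equation determines $\ph$. Put $V^\ph=V^{\operatorname{sign}\circ\ph}$. Then (iii) holds, and all nontrivial simple $\Vir[M]$-subquotients of $V^\ph$ belong to $\ph$.

Fix $\lambda_0\ne0$. By (B), any such subquotient having a nonzero weight $\lambda_0+\mu$, with $\mu\in M$ and $\ph(\mu)\ge0$, also has the weight $\lambda_0$. So there are at most $\dim V_{\lambda_0}$ of them, counted with multiplicity. The weights of $V$ lie in at most two cosets of $M$. Hence (i) and (ii) follow from (B). The remaining assertions follow from (iii) and (2.2).\qed

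\noindent{\bf Proof of Theorem 1.2.} We first recall the simple uniformly bounded modules $S$ over $\SVir[M',s']$ for an arbitrary subgroup $M'\ne0$. Their even and odd multiplicities are at most $1$. For finitely generated $M'$ this is [6, Theorem 1.1]. The general case reduces to it as in [10, Lemma 3.1]. Indeed, $S_\lambda$ is a finite dimensional simple module over the weight zero part of the enveloping algebra. It is therefore already simple for some finitely generated subgroup containing $2s'$. So it is a weight space of a simple uniformly bounded subquotient over the corresponding subalgebra.

By [3], $S$ is then a subquotient of a tensor module, up to parity. The same holds over $\Vir[M']$ by [10, Theorem 3.8].

Now let $V$ be simple and not of the intermediate series. By Theorem 1.1 and the above, $V=V^\ph$ for some $\ph\in\Phi$. By the PBW theorem, its highest component for the grading by $\ph$ is a simple $\g^\ph$-module which determines $V$. This component is nontrivial and uniformly bounded. Up to parity it is therefore the nontrivial simple subquotient of some $T(a,b)$. The value $b=2\rho$ can be replaced by $b=0$. In fact $\p_\theta-\theta\p$ (for $\e=0$) or $\p$ (for $\e=\hf$) intertwines the corresponding tensor modules, with trivial kernel and cokernel. Thus $V\cong V(\ph,a,b)$ up to parity, with $b\ne2\rho$.

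The weights of $V$ determine $\ph$, and hence $V$ determines $T'(a,b)$. The even part of $T(a,b)$ is a tensor module over $\Vir[M_0]$ with parameter $b$. The odd part, if present, has parameter $b+\hf$. The nontrivial simple subquotient of such a module determines its parameter, except that $0$ and $1$ give the same subquotient [3]. As $b\ne2\rho$, this determines $b$ and the parity. The even weights then determine $a$ modulo $M_0$.\qed

\sect{\S3. Fock modules}

Here we realize $\g$ inside a loop algebra and construct modules by free fields. Let $\mathcal O$ be the ring of entire functions of $x$. For $\e\in\{0,\hf\}$, consider the Lie superalgebra spanned by even symbols $L(f)_m$, $m\in\Z$, and odd symbols $G(f)_m$, $m\in\e+\Z$. They are linear in $f\in\mathcal O$, and
\[
\begin{gathered}
{}[L(f)_m,L(g)_n]=L(fg'-f'g)_{m+n},\qquad [L(f)_m,G(g)_n]=G(fg'-\hf f'g)_{m+n},\\
[G(f)_m,G(g)_n]=2L(fg)_{m+n}.
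\end{gathered}\tag{3.1}
\]
Let $\LL_\e$ be the subalgebra in which $f$ is a polynomial, and let $K_\e\subset\LL_\e$ be the part with $m=0$. Then $K_0$ consists of the polynomial contact vector fields on $\C^{1|1}$, and $K_{1/2}=\C[x]\p$. Both are simple and infinite dimensional. We put $H=L(x)_0$. Under $\operatorname{ad}H$, the elements $L(x^k)_m$ and $G(x^k)_m$ have weights $k-1$ and $k-\hf$.

A {\it differential module} is a superspace $E=\bigoplus_{n\in\frac12\Z_{\ge0}}E_n$, with $\dim E_n<\infty$, together with a representation of (3.1) on $\mathcal O\otimes E$ such that $L(1)_0=\p$ and
\[
X(f)_m=\sum_{j\ge0}f^{(j)}A^j_{X,m}(\p)=\sum_{j\ge0}B^j_{X,m}(\p)f^{(j)}.\tag{3.2}
\]
On each $E_n$ the sums are finite, and the coefficients lie in $\operatorname{Hom}(E_n,E_{n-m})[\p]$. Either form in (3.2) can be rewritten as the other. We denote the degree operator by $d$ and call the component of lowest degree the {\it top}.

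For polynomial $f$, the operators (3.2) are matrices over the Weyl algebra. Hence we have two $\LL_\e$-modules
\[
E^+=\C[x]\otimes E,\qquad E^-=\C[\p]\delta\otimes E,\qquad\text{where }x\delta=0 .
\]
The Weyl algebra acts faithfully on $\C[x]$ and on $\C[\p]\delta$. So an identity between these matrices holds on $E^+$ if and only if it holds on $E^-$. Moreover, it suffices to check (3.1) for polynomials $f,g$, since the difference of the two sides has the form $\sum f^{(i)}g^{(j)}C_{ij}(\p)$.

Let $\ph\in\Phi$ satisfy $\ph(s)\in\e+\Z$. By (1.1), the assignment
\[
L_\mu\mapsto L(e^{\mu x})_{\ph(\mu)},\qquad G_\eta\mapsto G(e^{\eta x})_{\ph(\eta)},\qquad c\mapsto0
\]
is a homomorphism. So $E$ also gives Harish-Chandra $\g$-modules
\[
E[a]=\bigoplus_{\mu\in M}e^{(a+\mu)x}\otimes E^{(0)}_{-\ph(\mu)}\ \oplus\bigoplus_{\eta\in s+M}e^{(a+\eta)x}\otimes E^{(1)}_{-\ph(\eta)},\qquad a\in\C,\tag{3.3}
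\]
on which $L_0=\p$.

Take even operators $x_m,p_m,J_m$ $(m\in\Z)$ and odd operators $\theta_m,\pi_m$ $(m\in\e+\Z)$ whose only nonzero brackets are
\[
[p_m,x_{-m}]=1,\qquad[\pi_m,\theta_{-m}]=1,\qquad[J_m,J_{-m}]=\tfrac34m .
\]
For $u\in\C$, let $F=F_\e(u)$ be the free supercommutative algebra on the negative modes and, if $\e=0$, on $\theta_0$. A mode with index $-n$ has degree $n$. All the operators act on $\mathcal O\otimes F$: the positive modes and $\pi_0$ kill $1\in F$, and $x_0=x$, $p_0=\p$, $J_0=u$. Note that
\[
\sum_n\dim F_n\,q^n=(2-2\e)P_\e(q).\tag{3.4}
\]
We use fields $x(y)=\sum x_my^{-m}$, and so on. A dot denotes $y\,d/dy$. In an ordered product $:\ :$, negative modes stand on the left, positive modes stand on the right, and zero modes are supersymmetrized. Writing $f$ for $f(x(y))$, define
\[
\begin{aligned}
L(f)(y)&=\ :\!fp+f'(\hf\theta\pi+J)-\hf f''\theta\dot\theta\!:\,,\\
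G(f)(y)&=\ :\!f(\pi+\theta p)+f'(2\theta J-\dot\theta)\!:\,.
\end{aligned}\tag{3.5}
\]

\st{Lemma 3.1.} {\it The modes of {\rm(3.5)} make $F_\e(u)$ a differential module.}

\st{Proof.} Expand $f(x(y))$ in a Taylor series about $x_0$. Between two given degrees only finitely many terms contribute, so the modes have the form (3.2). Clearly $L(1)_0=\p$.

We check (3.1) by Wick's theorem [19]. Place the first field at $y=we^\tau$ and the second at $w$. The contractions $\langle px\rangle=-\langle xp\rangle$ equal $\hf\coth\frac\tau2$. The contractions $\langle\pi\theta\rangle=\langle\theta\pi\rangle$ equal $\hf\coth\frac\tau2$ or $1/(2\sinh\frac\tau2)$, according as $\e=0$ or $\hf$. Each of these functions is $\tau^{-1}+O(\tau)$. Also $\langle JJ\rangle=\frac34\tau^{-2}+O(1)$. Only products of two simple contractions, single contractions involving one derivative, and $\langle JJ\rangle$ give double poles below. So only the leading terms of the contractions affect the polar parts. A polar part $C(w)/\tau$ in $A(y)B(w)$ means that $[A_m,B_n]=C_{m+n}$.

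We omit the colons and mark fields at $y$ by a subscript $1$ where this matters. Put $\ell_f=fp+f'(\hf\theta\pi+J)$ and $\omega_f=-\hf f''\theta\dot\theta$. Using $\theta_1\theta=-\tau\theta\dot\theta+O(\tau^2)$, we find
\begin{align*}
\ell_f\cdot\ell_g&\sim\ell_{fg'-f'g}/\tau+(-1+\tfrac14+\tfrac34)f'_1g'/\tau^2,\\
\ell_f\cdot\omega_g+\omega_f\cdot\ell_g&\sim-\hf(fg'''+f'g''-f''g'-f'''g)\theta\dot\theta/\tau=\omega_{fg'-f'g}/\tau .
\end{align*}
This proves the first relation. Next, with $k=fg'-\hf f'g$,
\begin{align*}
L(f)\cdot g\pi&\sim(k\pi+\hf f''g\dot\theta)/\tau+\hf f''_1g\theta_1/\tau^2,\\
L(f)\cdot g\theta p&\sim(k\theta p-f''g\theta J)/\tau-(f'_1g'\theta+\hf f''_1g\theta_1)/\tau^2,\\
L(f)\cdot2g'\theta J&\sim(2fg''+f'g')\theta J/\tau+\tfrac32f'_1g'\theta/\tau^2,\\
L(f)\cdot(-g'\dot\theta)&\sim-fg''\dot\theta/\tau-\hf f'_1g'\theta_1/\tau^2 .
\end{align*}
The double poles add up to $\hf f'_1g'(\theta-\theta_1)/\tau^2\sim-\hf f'g'\dot\theta/\tau$. Since $k'=fg''+\hf f'g'-\hf f''g$, the total is $G(k)/\tau$. Finally, write $G(f)=f\pi+R_f$. Then
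\begin{align*}
f\pi\cdot R_g&\sim(fgp+f'g\theta\pi+2fg'J)/\tau-(f'_1g+f_1g')/\tau^2,\\
R_f\cdot g\pi&\sim(fgp+fg'\theta\pi+2f'gJ)/\tau+(f'_1g+f_1g')/\tau^2,\\
R_f\cdot R_g&\sim(-1+3)f'_1g'\theta_1\theta/\tau^2-(fg''+f''g)\theta\dot\theta/\tau\sim2\omega_{fg}/\tau .
\end{align*}
The total is $2L(fg)/\tau$.\qed

On the top of $F_\e(u)$, with $b=u+\rho$ and $\theta=\theta_0$, formulas (3.5) become
\[
L(f)_0=f\p+f'(b+\hf\theta\p_\theta),\qquad G(f)_0=f(\p_\theta+\theta\p)+2bf'\theta.\tag{3.6}
\]
Here $\theta$ and $G(f)_0$ are absent if $\e=\hf$. Thus the top of $F_\e(u)[a]$ is $T(a,u+\rho)$.

Let $T^\pm(u)$ be the top of $F_\e(u)^\pm$. Its structure is well known [17] and can be read off from (3.6). Every nonzero submodule of $T^+(u)$ contains $1$, which generates it if $b\ne0$. Also $T^-(u)$ is the graded dual of $T^+(-u)$, up to parity. This gives:

\smallskip
(T$+$) $T^+(u)$ has lowest $H$-weight $u+\rho$. It is simple unless $u=-\rho$. In that case $\C1$ is a submodule, and the quotient is simple with lowest weight $2\rho$.

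(T$-$) $T^-(u)$ has highest $H$-weight $u-\rho$. It is simple unless $u=\rho$. In that case it has two composition factors, with highest weights $0$ and $-2\rho$.

\smallskip
The elements $L(1),L(x),L(x^2),G(1),G(x)$ span $\mathfrak{osp}(1|2)$. Their modes span a loop subalgebra $\mathfrak a\subset\LL_\e$, which is twisted if $\e=\hf$. The Casimir element of $\mathfrak{osp}(1|2)$ is
\[
\textstyle\sum_iY^iY_i=L(x)^2-\hf\bigl(L(1)L(x^2)+L(x^2)L(1)\bigr)+\tfrac14\bigl(G(1)G(x)-G(x)G(1)\bigr).
\]
It acts on the adjoint representation by $\frac32$. Put
\[
\Omega=\sum_iY^i_0Y_{i,0}+2\sum_{m>0}\sum_iY^i_{-m}Y_{i,m},
\]
retaining only the modes that exist in $\LL_\e$. By the Sugawara construction at level zero [19,20], $\Omega-\frac32d$ commutes with $\mathfrak a$. Call a vector {\it singular} if it is killed by the positive modes of $\mathfrak a$ and by its zero modes of positive $H$-weight. On a singular vector of $H$-weight $v-\rho$, the operator $\Omega$ acts by $v^2-\rho^2$.

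\st{Lemma 3.2.} {\it On $F_\e(u)^\pm$ we have $\Omega=u^2-\rho^2+\frac32d$.}

\st{Proof.} In each degree both sides are matrices over the Weyl algebra depending polynomially on $u$. So it suffices to treat $F^-$ for $u\notin\Q$.

The vector $\theta_0\delta$ (or $\delta$, if $\e=\hf$) is singular of weight $u-\rho$. Consider the Verma module over $\mathfrak a$ with this highest weight. A singular vector in it of degree $n$ and weight $u+r-\rho$, where $r\in\hf\Z$, satisfies $(u+r)^2=u^2+\frac32n$. This forces $r=n=0$. So the Verma module is simple and embeds in $F^-$.

The two modules have the same character with respect to $(H,d)$. Indeed, the creation modes of $L(1),L(x),L(x^2),G(1),G(x)$ match those of $p,J,x,\pi,\theta$. Hence $F^-$ is the Verma module, on which the formula holds.\qed

\sect{\S4. Generalized highest weight modules}

In this section we show that $V(\ph,a,b)$ and two simple $\LL_\e$-modules all come from one differential module.

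We consider graded $\LL_\e$-modules on which $d$ is bounded below and which are sums of finite dimensional joint eigenspaces of $(H,d)$. A simple one is determined by its top, which is a simple $K_\e$-module. We denote it by $\Lambda^+_\e(\lambda)$ if its top has lowest $H$-weight $\lambda$, and by $\Lambda^-_\e(\lambda)$ if its top has highest $H$-weight $\lambda$. This notation ignores parity and shifts of degree. The modules $\Lambda^\pm_\e(0)$ are trivial. Every simple subquotient of $F_\e(u)^\pm$ has the form $\Lambda_\e^\pm(\lambda)$.

\st{Lemma 4.1.} {\it For $v\ne\rho$ there is a differential module $E=E_\e(v)$, with the same top as $F_\e(v)$, such that $E^-\cong\Lambda^-_\e(v-\rho)$. It has a basis in which $H=\p x+(\text{a constant diagonal matrix})$.}

\st{Proof.} By (T$-$), the module $S=\Lambda^-_\e(v-\rho)$ is a subquotient of $F_\e(v)^-$ with top $T^-(v)$. So each $S_n$ is finitely generated over $\C[\p]$, where $\p=L(1)_0$. The vectors killed by a power of $\p$ form a graded submodule, since $\operatorname{ad}\p$ is locally nilpotent. This submodule misses the top, so it is zero. As $\p$ lowers $H$-weights by one, $S_n$ is a free $\C[\p]$-module with a basis of $H$-eigenvectors of definite parity. Let $E_n$ be their span, choosing the given basis in degree zero. We identify $S$ with $\C[\p]\delta\otimes E$.

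Define $B^j_{X,m}(\p)$ by $B^j_{X,m}(\p)(\delta\otimes e)=X(x^j/j!)_m(\delta\otimes e)$. On $E_n$ it vanishes for large $j$, because $H$-weights are bounded above in each degree. The operators $X(f)_m$ and $\sum_jB^j_{X,m}(\p)f^{(j)}$ agree on $\delta\otimes E$. Both families satisfy $Y(f)\p=\p Y(f)-Y(f')$, so they agree on $S$. This gives (3.2). Taking $X=L$, $f=x$, $m=0$ gives the form of $H$.\qed

\noindent{\bf Lemma 4.2.} {\it Let $E=E_\e(v)$ and $n>0$. Let $A(\p)$ be the column formed by all $A^j_{X,m}(\p)$ with $m>0$ and source $E_n$. Let $B(\p)$ be the row formed by all $B^j_{X,m}(\p)$ with $m<0$ and target $E_n$. Then $B(\p)$ has a right inverse over $\C[\p]$. Moreover $A(\p)$ is injective on $\C[x]\otimes E_n$ and on $e^{\nu x}\otimes E_n$ for every $\nu\in\C$.}

\st{Proof.} The simple module $E^-$ is generated from its top by negative modes. So $B(\p)$ is a surjection of free $\C[\p]$-modules and has a right inverse.

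No nonzero vector of degree $n$ in $E^-$ is killed by all positive modes. So $A(\p)$ is injective over $\C[\p]$. By (3.2), each $A^j_{X,m}(\p)$ is homogeneous with respect to $H$. Hence a nonzero maximal minor of $A(\p)$ is a scalar multiple of some $\p^k$. It follows that $\p^k$ kills the kernel of $A(\p)$ on $\mathcal O\otimes E_n$. This settles the case $\nu\ne0$.

It also shows that the kernel $Z$ on $\C[x]\otimes E_n$ is finite dimensional. By (3.2), $Z$ is the space of vectors of degree $n$ in $E^+$ killed by all positive modes. So $Z$ is a $K_\e$-module. It is trivial, because $K_\e$ is simple and infinite dimensional. Thus $H$ and $\Omega$ vanish on $Z$.

Suppose $Z\ne0$. The $H$-weights of $E^+$ lie in $v+\rho+\hf\Z$, so $v$ is real. The identity of Lemma 3.2 holds on the subquotient $E^-$, hence also on $E^+$. It gives $\frac32n=\rho^2-v^2\le\frac14$, which contradicts $n\ge\hf$. So $Z=0$, which includes the case $\nu=0$.\qed

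For $v\ne\rho$ put
\[
v^\sharp=v\quad\text{if }v\ne-\rho,\qquad(-\rho)^\sharp=\rho .
\]

\st{Lemma 4.3.} {\it Let $E=E_\e(v)$, and let $W$ be the $\LL_\e$-module $E^+$ or the $\g$-module $E[a]$. Let $Z$, equal to $0$ or $\C1$, be the maximal proper submodule of the top of $W$. Then $Z$ is the largest proper graded submodule of $W$. Consequently}
\[
E^+/Z\cong\Lambda^+_\e(v^\sharp+\rho),\qquad E[a]/Z\cong V(\ph,a,v+\rho).\tag{4.1}
\]

\st{Proof.} First we show that the top generates $W$. For $E^+$ we use
\[
\sum_{i=0}^k\binom ki X(x^i)_m\,(-x)^{k-i}=k!\,B^k_{X,m}(\p).
\]
For $E[a]$ we use
\[
X(e^{\gamma x})_m\bigl(e^{(\nu-\gamma)x}\otimes e\bigr)=e^{\nu x}\otimes\sum_j\gamma^jB^j_{X,m}(\nu)e .
\]
Here $\gamma$ runs over a coset of the infinite group $M_0$, so the terms of the sum can be separated. In both cases the surjectivity of $B$ shows that each component of positive degree is generated by components of smaller degree.

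A proper graded submodule therefore meets the top inside $Z$. Let $N$ be the sum of all graded submodules with this last property. By the PBW theorem, $N\supset Z$. Suppose $N\ne Z$, and take a nonzero weight vector $w\in N$ of least positive degree. Then $X(f)_mw\in Z\subset\C1$ for all $m>0$ and all admissible $f$.

For $E^+$ this says that $\p\bigl(\sum_jf^{(j)}A^j_{X,m}(\p)w\bigr)=0$ for all polynomials $f$. Looking at the highest derivative of $f$ that occurs, we get $A(\p)w=0$. For $E[a]$ write $w=e^{\nu x}\otimes e$. Then $\sum_j\gamma^jA^j_{X,m}(\nu)e=0$ for all $\gamma\ne-\nu$ in a coset of $M_0$, so again $A(\p)w=0$. This contradicts Lemma 4.2.

Every submodule of $E[a]$ is graded, because the weight determines the degree. So both quotients in (4.1) are simple. They are identified by their tops, using (3.6) and (T$+$).\qed

\noindent{\bf Remark 4.4.} By Lemma 4.3, $E_\e(-\rho)[0]$ is a nonsplit extension of $V(\ph,0,0)$ by $\C1$. Take these modules for $\ph$ and for $-\ph$, and identify their trivial submodules. The resulting module has simple socle, so it is indecomposable. Both of its components $V^{\pm\ph}$ are nontrivial. Thus Theorem 1.1(iii) cannot be extended to $\lambda=0$.

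\sect{\S5. Characters}

It remains to compute $\dim E_\e(v)_n$. We do so by finding all composition factors of the Fock modules. Put $\e'=\hf-\e$ and $\rho'=\rho_{\e'}$, so that $\rho+\rho'=\frac34$.

\st{Lemma 5.1.} {\it For all $u,\lambda\in\C$,}
\[
[F_\e(u)^+:\Lambda^+_\e(\lambda)]=[F_{\e'}(u+\tfrac34)^-:\Lambda^-_{\e'}(\lambda)] .
\]

\st{Proof.} On $F_\e(u)^+$ consider the fields
\[
\tilde x=yx,\quad\tilde p=y^{-1}p,\quad\tilde\theta=y^{1/2}\theta,\quad\tilde\pi=y^{-1/2}\pi,\quad\tilde J=J+\tfrac34 .
\]
Their modes satisfy the free field relations for $\e'$. The vector $1$ is killed by $\tilde x_m,\tilde\theta_m$ for $m\ge0$, and by $\tilde p_m,\tilde\pi_m,\tilde J_m$ for $m>0$. So the new fields identify the space $F_\e(u)^+$ with $F_{\e'}(u+\frac34)^-$. The new degree operator is $\tilde d=d+H-(u+\rho)$.

In the new ordering, $p_{-1}$ moves from the left to the symmetric position, and $p_0$ moves from the symmetric position to the right. This adds $-f'$ to $:\!fp\!:$. One mode of $\pi$ makes such a half move, and this adds $\hf$ to $:\!\theta\pi\!:$. Also, the dot derivative of $\tilde\theta$ is $y^{1/2}(\dot\theta+\hf\theta)$. Hence for $f=x^k$, formulas (3.5) in the new fields give
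\begin{align*}
\tilde L(f)(y)&=y^{k-1}\bigl(L(f)(y)+(-1+\tfrac14+\tfrac34)f'\bigr)=y^{k-1}L(f)(y),\\
\tilde G(f)(y)&=y^{k-1/2}\bigl(G(f)(y)+(-1+\tfrac32-\hf)f'\theta\bigr)=y^{k-1/2}G(f)(y).
\end{align*}
Thus $\LL_\e$ and $\LL_{\e'}$ act by the same set of operators, and with the same $H$. They have the same simple graded subquotients. Let $S$ be one of them. We must show that its two labels $\lambda$ agree.

An element $X(x^k)_m$ of $H$-weight $j$ changes $(d,\tilde d)$ by $(-m,j-m)$. It cannot raise $d$ and lower $\tilde d$, since this would mean $j<m<0$. That is impossible for $X=L$, where $j\ge-1$ and $m\in\Z$. It is also impossible for $X=G$, where $j\ge-\hf$ and $m\in\hf\Z$.

The joint eigenvalues of $(d,\tilde d)$ on $S$ lie in $(\hf\Z_{\ge0})^2$. We claim that one of them minimizes both coordinates. Otherwise their Newton polygon has a bounded edge. Then some $\ell=\alpha d+\beta\tilde d$ with $\alpha,\beta>0$ attains its minimum at two distinct joint eigenvalues. Let $w\ne0$ belong to the one with smaller $d$. As $w$ generates $S$, the PBW theorem shows that the minimal $\ell$-component of $S$ is generated from $w$ by elements $X(x^k)_m$ of $\ell$-degree zero. By the preceding paragraph none of these raises $d$. So the other eigenvalue is never reached, a contradiction.

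Let $\lambda$ be the $H$-weight at the joint minimum. Since $H=\tilde d-d+u+\rho$, it is the lowest $H$-weight in the top for $d$, and the highest $H$-weight in the top for $\tilde d$. Thus $S$ is $\Lambda^+_\e(\lambda)$ for the first action and $\Lambda^-_{\e'}(\lambda)$ for the second.\qed

\noindent{\bf Proof of Theorem 1.3.} For $u\in\C$ and $v\ne\rho$, put
\[
m_\e(u,v)=[F_\e(u)^-:E_\e(v)^-].
\]
We determine these numbers in three claims.

\smallskip
{\bf Claim 1.} {\it Let $v\in\C$, and suppose that $\Lambda^-_\e(v-\rho)$ occurs in $F_\e(u)^-$ with its top in degree $n$. Then
\[
v-u\in\hf\Z,\qquad v^2-u^2=\tfrac32n\ge0.\tag{5.1}
\]
If $v=\pm\rho$, then $n=0$. The factors with $n=0$ are $v=u$ and, when $u=\rho$, also $v=-\rho$. Each occurs once.}

\smallskip
Comparing $H$-weights and applying Lemma 3.2 gives (5.1). If $v=\pm\rho$, then $u$ is real and $\frac32n\le\frac14$, so $n=0$. The last assertions follow from (T$-$).

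\smallskip
{\bf Claim 2.} {\it For all $u$ and all $v\neq\rho$,}
\[
m_\e(u,v)=m_{\e'}(u+\tfrac34,\ v^\sharp+\tfrac34).\tag{5.2}
\]

Write $\ch$ for the formal trace of $z^Hq^d$, and put $n(u,v)=\frac23(v^2-u^2)$. By Claim 1, the trivial module occurs in $F_\e(u)^-$ only for $u=\rho$. In that case it occurs once, in degree zero. Therefore
\[
\ch F_\e(u)^-=\sum_{v\ne\rho}m_\e(u,v)q^{n(u,v)}\ch E_\e(v)^-+\delta_{u,\rho},\tag{5.3}
\]
and only finitely many terms contribute in each degree.

Let $E$ be $F_\e(u)$ or $E_\e(v)$, and let $e(z,q)$ be the character of $\delta\otimes E$. Since $H-\p x$ is a constant diagonal matrix,
\[
\ch E^-=e(z,q)\sum_{k\le0}z^k,\qquad\ch E^+=e(z,q)\sum_{k\ge1}z^k .
\]
Multiply (5.3) by $1-z^{-1}$. This gives an identity of Laurent polynomials in each degree. Multiplying it by $\sum_{k\ge1}z^k$, we obtain
\[
\ch F_\e(u)^+=\sum_{v\ne\rho}m_\e(u,v)q^{n(u,v)}\ch E_\e(v)^+-\delta_{u,\rho}.
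\]
By Lemma 4.3, $\ch E_\e(v)^+=\ch\Lambda^+_\e(v^\sharp+\rho)+\delta_{v,-\rho}$. The numbers $v^\sharp+\rho$ are distinct and nonzero. Characters determine multiplicities, by induction on the degree and then on the $H$-weight. Hence
\[
[F_\e(u)^+:\Lambda^+_\e(v^\sharp+\rho)]=m_\e(u,v).
\]
Since $v^\sharp+\rho=(v^\sharp+\frac34)-\rho'$, Lemma 5.1 gives (5.2).

\smallskip
{\bf Claim 3.} {\it Let $u\ne\rho$. If $4u\notin\pm D_\e$, then $F_\e(u)^-$ is simple. If $4u=\pm t_0$ with $t_0\in D_\e$, then it has exactly two composition factors, $E_\e(u)^-$ and $E_\e(\pm t_1/4)^-$, where $t_1$ is the next element of $D_\e$.}

\smallskip
The map $(\e,u,v)\mapsto(\e',u+\frac34,v^\sharp+\frac34)$ is a bijection of the set of triples with $v\ne\rho_\e$. By (5.2), the multiplicity is constant on each orbit $(\e_k,u_k,v_k)_{k\in\Z}$. Consider an orbit on which it is nonzero.

Suppose first that $v_k\ne-\rho_{\e_k}$ for all $k$. Then $r=v_k-u_k$ is constant, and
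\[
v_k^2-u_k^2=v_0^2-u_0^2+\tfrac32kr .
\]
By (5.1) this is nonnegative for every $k\in\Z$. So $r=0$ and $v_k=u_k$.

Otherwise, renumber the orbit so that $v_0=-\sigma$, where $\sigma=\rho_{\e_0}$. By Claim 1 there are exactly two possibilities, $u_0=\pm\sigma$, and the multiplicity is $1$ for each. In both cases
\[
u_k=u_0+\tfrac34k,\qquad v_k=\tfrac34k-\sigma\quad(k\le0),\qquad v_k=\tfrac34k+\sigma\quad(k>0).
\]
Discard the triples with $u=v$, and the triple with $k=0$ and $u_0=\sigma$, which is excluded by $u\neq\rho$. Put $i=4\sigma\in\{1,2\}$. The remaining triples are exactly those with
\[
(4u,4v)=\pm(3k-i,\ 3k+i),\qquad k\ge1,\qquad2\e\equiv k+i-1\pmod2 .
\]
The congruence says that $3k\pm i$ are odd if $\e=0$ and even if $\e=\hf$. The pairs $(3k-i,3k+i)$ are then precisely the pairs of consecutive elements of $D_\e$. By Claim 1, $m_\e(u,u)=1$, and there is no trivial factor since $u\ne\rho$. This proves Claim 3.

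\smallskip
Now let $u=b-\rho=t/4$. For $v\neq\rho$, put
\[
\chi^{v}(q)=(2-2\e)^{-1}\sum_n\dim E_\e(v)_n\,q^n .
\]
If $t\notin\pm D_\e$, then by Claim 3 we may take $E_\e(u)=F_\e(u)$. So $\chi^u=P_\e$ by (3.4).

If $t=\pm t_0$ with $t_0\in D_\e$, then none of the numbers $\pm t_j/4$, taken with the sign of $t$, equals $\rho$. This is because $u\neq\rho$ and $4\rho$ is the least element of $D_\e$. Taking ranks over $\C[\p]$ in Claim 3, we get
\[
\chi^{\pm t_j/4}(q)+q^{(t_{j+1}^2-t_j^2)/24}\chi^{\pm t_{j+1}/4}(q)=P_\e(q)\qquad(j\ge0).
\]
Iterating this relation shows that $\chi^u$ is the series (1.3).

Finally we separate the parities of $E=E_\e(u)$. If $\e=\hf$, then $E_n$ is even for $n\in\Z$ and odd otherwise. If $\e=0$, then $G(1)_0$ is an odd matrix over $\C[\p]$ with square $\p$. Setting $\p=1$ shows that the even and odd parts of $E_n$ have the same dimension. Hence the summands in (3.3) have dimensions $\chi_{-\ph(\mu)}$ and $\chi_{-\ph(\eta)}$.

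By (4.1), $V(\ph,a,b)=E[a]/Z$, where $Z=\C1$ if $b=0$ and $a\in M_0$, and $Z=0$ otherwise. The value $b=0$ gives $t=-4\rho\in-D_\e$, so $Z=0$ whenever $t\notin\pm D_\e$. This completes the proof.\qed

\sect{References}
{\small
\begin{list}{}{\leftmargin=2em\itemsep=0pt\parsep=2pt}
\item[1] Patera, J., Zassenhaus, H.: The higher rank Virasoro algebras, {\sl Comm. Math. Phys.} {\bf136} (1991), 1--14.
\item[2] Su, Y.: Harish-Chandra modules of the intermediate series over the high rank Virasoro algebras and high rank super-Virasoro algebras, {\sl J. Math. Phys.} {\bf35} (1994), 2013--2023.
\item[3] Su, Y., Zhao, K.: Generalized Virasoro and super-Virasoro algebras and modules of the intermediate series, {\sl J. Algebra} {\bf252} (2002), 1--19.
\item[4] Mathieu, O.: Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\sl Invent. Math.} {\bf107} (1992), 225--234.
\item[5] Su, Y.: Classification of Harish-Chandra modules over the super-Virasoro algebras, {\sl Comm. Algebra} {\bf23} (1995), 3653--3675.
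\item[6] Su, Y.: Simple modules over the higher rank super-Virasoro algebras, {\sl Lett. Math. Phys.} {\bf53} (2000), 263--272; arXiv:math/0304037.
\item[7] Su, Y.: Classification of Harish-Chandra modules over the higher rank Virasoro algebras, {\sl Comm. Math. Phys.} {\bf240} (2003), 539--551.
\item[8] Billig, Y., Zhao, K.: Weight modules over exp-polynomial Lie algebras, {\sl J. Pure Appl. Algebra} {\bf191} (2004), 23--42.
\item[9] Lu, R., Zhao, K.: Classification of irreducible weight modules over higher rank Virasoro algebras, {\sl Adv. Math.} {\bf206} (2006), 630--656.
\item[10] Guo, X., Lu, R., Zhao, K.: Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras, {\sl Proc. Edinb. Math. Soc.} {\bf55} (2012), 697--709. Statements are numbered as in arXiv:math/0607614.
\item[11] Martin, C., Piard, A.: Nonbounded indecomposable admissible modules over the Virasoro algebra, {\sl Lett. Math. Phys.} {\bf23} (1991), 319--324.
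\item[12] Billig, Y., Futorny, V.: Representations of Lie algebra of vector fields on a torus and chiral de Rham complex, {\sl Trans. Amer. Math. Soc.} {\bf366} (2014), 4697--4731.
\item[13] Malikov, F., Schechtman, V., Vaintrob, A.: Chiral de Rham complex, {\sl Comm. Math. Phys.} {\bf204} (1999), 439--473.
\item[14] Billig, Y., Molev, A., Zhang, R.: Differential equations in vertex algebras and simple modules for the Lie algebra of vector fields on a torus, {\sl Adv. Math.} {\bf218} (2008), 1972--2004.
\item[15] Bershadsky, M., Ooguri, H.: Hidden $OSp(N,2)$ symmetries in superconformal field theories, {\sl Phys. Lett. B} {\bf229} (1989), 374--378.
\item[16] Fan, J.-B., Yu, M.: Modules over affine Lie superalgebras, arXiv:hep-th/9304122.
\item[17] Cheng, S.-J., Kac, V. G.: Conformal modules, {\sl Asian J. Math.} {\bf1} (1997), 181--193.
\item[18] Ridout, D., Snadden, J., Wood, S.: An admissible level $\widehat{\mathfrak{osp}}(1|2)$-model: modular transformations and the Verlinde formula, arXiv:1705.04006.
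\item[19] Kac, V. G.: {\sl Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., Providence, 1998.
\item[20] Kac, V. G., Wakimoto, M.: Quantum reduction in the twisted case, in: {\sl Progr. Math.} {\bf237}, Birkh\"auser, Basel, 2005, 89--131.
\end{list}}

\end{document}
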